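\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\M}{\mathsf M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]

\title{Optimal exponents in the sparse Reznick Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f=\sum_l f_l$ be a positive definite form of degree $2d\ge4$ whose summands depend on blocks of variables with the running intersection property. Mai, Magron and Lasserre proved that $f=\sum_l\sigma_l/H_l^k$ for some $k$, where the sum of squares $\sigma_l$ and the uniform denominator $H_l$ involve only the $l$-th block. We prove that every $k\ge10\,\tau d\sqrt{\Delta\kappa}$ works. Here $\kappa$ is the ratio of the maximum to the minimum of $f$ on the unit sphere, each block has at most $\tau$ variables, and each block meets at most $\Delta$ blocks. We also construct forms that require $k\ge c\sqrt{d(d+\tau\Delta)\kappa}$, so the order $\sqrt{\Delta\kappa}$ is optimal. Our certificate needs only two norms in each denominator. The method also covers rational forms and perturbations of nonnegative polynomials, and gives exponents that stay bounded as the number of variables grows.
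\end{abstract}

\tableofcontents

\section{Introduction and overview}

\paragraph{Uniform denominators and their exponent.}
Let $x=(x_1,\dots,x_n)$ and $I:=\{1,\dots,n\}$, and let $\|\cdot\|$ be the Euclidean norm. For $T\subset I$ put $x(T):=(x_i)_{i\in T}$. We write $\R[x(T)]_t$ for the polynomials in $x(T)$ of degree at most $t$, and $\Sigma[x(T)]_t$ for the sums of squares (SOS) of such polynomials. The \emph{condition number} of a positive definite form $f$ of degree $2d$ is
\[
\kappa(f):=\max_{\|x\|=1}f\Big/\min_{\|x\|=1}f .
\]
Reznick \cite{Rez} showed that $\|x\|^{2k}f$ is SOS for some $k=O(nd^2\kappa(f))$. For fixed $d$, Fang and Fawzi \cite{FF} lowered this to $O(n\sqrt{\kappa(f)})$, which corresponds to an error $O(k^{-2})$ for the SOS hierarchy on the sphere. An error bound $O(k^{-4})$ was recently announced in \cite{Opt}. All these certificates are dense: each square may involve every variable.

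\paragraph{Sparse certificates.}
Waki et al.\ \cite{Waki} and Lasserre \cite{Las} use squares that involve one small block of variables at a time. The blocks are arranged as follows.

\begin{assumption}[Running intersection property]\label{rip}
The nonempty sets $I_1,\dots,I_p$ cover $I$. With $\hat I_l:=I_l\cap\bigcup_{j<l}I_j$, for each $l\ge2$ an index $s_l<l$ is given such that $\hat I_l\subset I_{s_l}$.
\end{assumption}

In a denominator, a factor $\|x(\emptyset)\|$ is always read as $1$. Put
\[
H_l:=\|x(I_l)\|^2\,\|x(\hat I_l)\|^2\prod_{j:\,s_j=l}\|x(\hat I_j)\|^2 .
\]

\begin{theorem}[Mai, Magron, Lasserre \cite{MML}]\label{thm:mml}
Under Assumption \ref{rip}, let $f=\sum_lf_l$ be positive definite, where $f_l=p_l/\|x(I_l)\|^{2k_l}$, $p_l\in\R[x(I_l)]$ is a form of degree $2(d+k_l)$, and $d\ge1$. Then for some $k\in\N$ and some SOS polynomials $\sigma_l\in\R[x(I_l)]$,
\begin{equation}\label{eq:mml}
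f=\sum_{l=1}^p\frac{\sigma_l}{H_l^k}.
\end{equation}
\end{theorem}

The case $k_1=\dots=k_p=0$ is the sparse Reznick Positivstellensatz.

\paragraph{Motivation for an effective version.}
Theorem \ref{thm:mml} gives no bound on $k$, and we know of none in later work. The closest quantitative result is due to Korda, Magron and R\'ios-Zertuche \cite{KMR} and concerns compact sets. For a polynomial that is at least $\varepsilon$ on the cube, and blocks of size $\tau$, they obtain sparse Schm\"udgen certificates of degree $O(\varepsilon^{-(\tau+3)/2})$. Huang, Kang, Wang and Yang \cite{HKWY} treat unbounded sets through auxiliary variables, without degree bounds. They note that the high degree of the denominators in \cite{MML} limits their use. Indeed, $\deg H_l$ grows with the number of blocks attached to $I_l$.

\paragraph{Contribution.}
Define the \emph{block size} and the \emph{overlap}
\[
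\tau:=\max_l|I_l|,\qquad \Delta:=\max_l\,\#\{j:I_j\cap I_l\ne\emptyset\}\le p .
\]
\begin{itemize}
\item Theorem \ref{thm:main} gives \eqref{eq:mml} for all $k\ge10\,\tau d\sqrt{\Delta\kappa(f)}$, in a stronger form whose numerators have degree at most $2d+4k$ for every sparsity pattern.
\item Theorem \ref{thm:lower} shows that the order $\sqrt{\Delta\kappa(f)}$ is optimal. In particular, the overlap cannot be dropped, and the dense rate $k^{-4}$ does not extend to \eqref{eq:mml}.
\item Theorem \ref{thm:rational} covers all the rational forms of Theorem \ref{thm:mml}. Theorem \ref{thm:local} gives exponents that stay bounded as $n\to\infty$, and Corollary \ref{cor:pv} treats nonnegative polynomials.
\end{itemize}
The proof uses three tools, of which the first two are known:
\begin{itemize}
\item The kernel method \cite{Rez,DW,FF} writes $f=K(K^{-1}f)$, where the operator $K$ sends nonnegative functions to sums of squares. As in \cite{FF}, we build $K$ from an extreme zero of an orthogonal polynomial. We realize it as an average over random rotations.
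\item Variables are eliminated block by block through partial minimization, as in Grimm, Netzer and Schweighofer \cite{GNS} and in \cite{MML,KMR}.
\item A partial minimum need not be smooth, so $K^{-1}$ cannot be applied to it. We keep it as an infimum of polynomials of degree at most $2d$, and apply $K^{-1}$ to each of them. All identities then remain exact, and the analysis reduces to one inequality along a sequence of random rotations.
\end{itemize}

\section{Main results}

Assumption \ref{rip} is in force throughout. Let $\mathcal S_l$ consist of $\hat I_l$ and of the sets $\hat I_j$ with $s_j=l$, and define the cone
\[
\mathcal C_k:=\sum_{l=1}^p\ \sum_{S\in\mathcal S_l}\frac{\Sigma[x(I_l)]_{d+2k}}{\|x(I_l)\|^{2k}\,\|x(S)\|^{2k}} .
\]
Bringing the terms of each block to a common denominator shows that every $f\in\mathcal C_k$ has a representation \eqref{eq:mml} with the same $k$.

\begin{theorem}\label{thm:main}
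Let $d\ge2$ and let $f=\sum_lf_l$ be positive definite, where $f_l\in\R[x(I_l)]$ is a form of degree $2d$. Then $f\in\mathcal C_k$ for every integer
\[
k\ge10\,\tau d\sqrt{\Delta\,\kappa(f)} .
\]
\end{theorem}

The proof is in Section \ref{sec:main}. The following forms show that the bound is sharp in $\Delta$ and $\kappa(f)$.

\begin{example}\label{ex}
Let $d\ge2$, $r,N\ge1$ and $0<\varepsilon\le(2N)^{-d}$. For $t\in\R$ and $y,w,z\in\R^r$ put
\begin{gather*}
Y_i:=\operatorname{Im}\big[(t+\sqrt{-1}\,y_i)^d\big],\qquad a_i:=t^{d-2}w_i^2,\qquad b_i:=t^{d-2}z_i^2,\\
\pi(t,y,w):=\frac{\varepsilon}{2N}\big(t^2+2N\|y\|^2+2N\|w\|^2\big)^d .
\end{gather*}
Take one variable $t$ and $N$ disjoint copies of $(y,w,z)$. In the $j$-th copy let $x(I_{2j-1})=(t,y,w)$, $x(I_{2j})=(t,y,z)$ and
\[
f_{2j-1}:=\sum_{i=1}^r(Y_i+a_i)^2+\pi(t,y,w),\qquad
f_{2j}:=\sum_{i=1}^r(b_i^2-2Y_ib_i)+\pi(t,y,z).
\]
Assumption \ref{rip} holds with $s_{2j}=2j-1$ and $s_{2j+1}=1$. Here $\tau=2r+1$ and $\Delta=p=2N$. The form $f:=\sum_lf_l$ is a dense SOS, because
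\begin{equation}\label{eq:gadget}
(Y_i+a_i)^2+b_i^2-2Y_ib_i=(Y_i+a_i-b_i)^2+2a_ib_i .
\end{equation}
\end{example}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Fix $d,r,N$ in Example \ref{ex}. Then $f$ is positive definite, $\kappa(f)\ge1/\varepsilon$, and for all sufficiently small $\varepsilon$ every representation \eqref{eq:mml} of $f$ has
\[
k\ge c\sqrt{d\,(d+\tau\Delta)\,\kappa(f)} .
\]
\end{theorem}

This is proved in Section \ref{sec:lower}. Thus, for large condition numbers, Theorem \ref{thm:main} has the right order in $(\Delta,\kappa)$ when $\tau,d$ are fixed, and in $(d,\kappa)$ when $\tau,\Delta$ are fixed.

The next result, proved in Section \ref{sec:rational}, makes Theorem \ref{thm:mml} effective in full generality.

\begin{theorem}\label{thm:rational}
Let $f$ be as in Theorem \ref{thm:mml} and put $e:=d+\max_lk_l$. Suppose that $f\ge\varepsilon\|x\|^{2d}$ with $\varepsilon>0$, and that $|f_l|\le M\|x(I_l)\|^{2d}$ for all $l$. If $d\ge2$, then $f\in\mathcal C_k$ for every integer
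\[
k\ge50\,\tau d\,e\,\Delta\sqrt{M/\varepsilon}.
\]
If $d=1$, the same holds with $p$ in place of $\Delta$.
\end{theorem}

For bounded overlap and $d\ge2$, the number $\kappa(f)$ necessarily grows with $p$ (Lemma \ref{lem:count}). A condition number that need not grow is the ratio $\kappa'(f)$ of the maximum to the minimum of $f$ on $\{\sum_ix_i^{2d}=1\}$.

\begin{theorem}\label{thm:local}
There is a constant $C$, depending only on $\tau,d,\Delta$, such that every $f$ as in Theorem \ref{thm:main} lies in $\mathcal C_k$ for all integers $k\ge C\sqrt{\kappa'(f)}$.
\end{theorem}

See Section \ref{sec:local} for the proof. Finally, we quantify the sparse Putinar--Vasilescu certificate of \cite{MML} on $\R^n$. Let $\theta_l:=1+\|x(I_l)\|^2$, and let $\Theta_l$ be obtained from $H_l$ by replacing each factor $\|x(T)\|^2$, $T\neq\emptyset$, with $1+\|x(T)\|^2$.

\begin{corollary}\label{cor:pv}
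Let $d\ge2$ and $f=\sum_lf_l$ with $f_l\in\R[x(I_l)]_{2d}$, and suppose that $0\le f\le M(1+\|x\|^2)^d$ on $\R^n$. If $\varepsilon>0$ and $k\ge10(\tau+1)d\,p^{d/2}\sqrt{p+M/\varepsilon}$, then
\[
f+\varepsilon\sum_{l=1}^p\theta_l^d=\sum_{l=1}^p\frac{\sigma_l}{\Theta_l^k}
\]
with SOS polynomials $\sigma_l\in\R[x(I_l)]$. The order $\varepsilon^{-1/2}$ cannot be improved in general.
\end{corollary}

The proof is in Section \ref{sec:pv}.

\section{Preliminary material}

We regard $\R^T$ as a coordinate subspace of $\R^n$, and $O(T)$ as the group of orthogonal maps that fix the coordinates outside $T$. Spheres carry their uniform probability measure. A function $u$ is \emph{homogeneous} if $u(tx)=t^{2d}u(x)$ for all real $t\ne0$. Such a function is called bounded, or integrable, if it is so on the unit sphere. For a form $G$, let $\|G\|_\infty$ be the maximum of $|G|$ on the unit sphere.

We use two classical inequalities. \emph{Bernstein's inequality} says that $\max|h'|\le m\max|h|$ for a trigonometric polynomial $h$ of degree $m$. \emph{Banach's theorem} \cite{Ban} says that a form on a Euclidean space has the same norm as its symmetric multilinear form. For a form $G$ of degree $2d$ it gives
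\begin{equation}\label{eq:banach}
|h^\top\nabla^2G(x)\,h|\le4d^2\|G\|_\infty\|x\|^{2d-2}\|h\|^2 .
\end{equation}
In this section we fix an integer $k\ge1$, put $\delta^2:=5\tau^2/k^2$, and assume $4d^2\delta^2\le1$.

\begin{lemma}\label{lem:rot}
Let $T\subset I$ with $|T|\le\tau$. There is a random rotation $R=\exp(\alpha J)\in O(T)$ with the following properties.
\begin{enumerate}
\item[(a)] The angle $\alpha\in[0,\pi]$ and the antisymmetric matrix $J$ are independent, and $J^3=-J$. The law of $J$ is invariant under $J\mapsto-J$ and under conjugation by $O(T)$.
\item[(b)] $\E\alpha^2\le\delta^2$.
\item[(c)] There is an even polynomial $\rho_T$ of degree at most $2k$, nonnegative on $[-1,1]$, such that $\E u(Rx)=\int\rho_T(\langle x,\omega\rangle)u(\omega)\,d\omega$ for every unit vector $x\in\R^T$ and every even integrable function $u$ on the unit sphere of $\R^T$.
\end{enumerate}
\end{lemma}

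\begin{proof}
Let $s:=|T|$. If $s\le1$, take $\alpha=0$, $J=0$ and $\rho_T=1$. Otherwise let $J$ be the conjugate, by a Haar distributed element of $O(T)$, of a block diagonal matrix on $\R^T$ with $\lfloor s/2\rfloor$ blocks $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and zeros elsewhere. Put $(a,b):=(\frac{s-1}2,\frac{s-1}2)$ for even $s$, and $(a,b):=(\frac s2,\frac s2-1)$ for odd $s$.

The orthogonal polynomial of degree $m:=k+1$ for the law $\mathrm{Beta}(a,b)$ is
\[
P(\lambda)={}_2F_1(-m,m+a+b-1;a;\lambda)=1-e_1\lambda+e_2\lambda^2-\cdots,
\]
where
\[
e_1=\frac{m(m+a+b-1)}a,\qquad 2e_2=e_1\frac{(m-1)(m+a+b)}{a+1}\le\frac{a\,e_1^2}{a+1}.
\]
Its zeros $0<\lambda_1<\dots<\lambda_m$ satisfy the Euler--Rayleigh estimate
\[
e_1/\lambda_1\ge\sum_i\lambda_i^{-2}=e_1^2-2e_2\ge e_1^2/(a+1).
\]
Hence $\lambda_1\le a(a+1)/m^2\le s^2/(2k^2)$.

Let $q:=P/(\lambda-\lambda_1)$. Draw $\lambda$, independently of $J$, with density proportional to $q^2$ relative to $\mathrm{Beta}(a,b)$, and define $\alpha$ by $\sin^2(\alpha/2)=\lambda$. Then (a) holds. Since $P$ is orthogonal to $q$, we have $\E\lambda=\lambda_1$, and (b) follows from $\alpha^2\le\pi^2\lambda$.

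For (c), note that the law of $Rx$ is invariant under the stabilizer of $x$. It is therefore determined by the law of $(1-\langle x,Rx\rangle)/2=\lambda\|Jx\|^2$. For uniform $\omega$, the variable $(1-\langle x,\omega\rangle)/2$ has law $\mu:=\mathrm{Beta}(\frac{s-1}2,\frac{s-1}2)$. So it suffices to show that $\lambda\|Jx\|^2$ has a polynomial density of degree at most $2k$ relative to $\mu$. We then take for $\rho_T$ the even part of that density as a function of $\langle x,\omega\rangle$.

For even $s$ this is clear, since $\|Jx\|=1$. For odd $s$, the variable $\|Jx\|^2$ has law $\mathrm{Beta}(\frac{s-1}2,\frac12)$. Expanding $q^2$ in powers of $1-\lambda$ writes the law of $\lambda$ as a linear combination of the laws $\mathrm{Beta}(\frac s2,\frac s2-1+j)$, $0\le j\le2k$. The product of independent variables with laws $\mathrm{Beta}(\frac{s-1}2,\frac12)$ and $\mathrm{Beta}(\frac s2,\frac s2-1+j)$ has law $\mathrm{Beta}(\frac{s-1}2,\frac{s-1}2+j)$, as one sees by comparing moments. The density of this law relative to $\mu$ is a polynomial of degree $j$.
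\end{proof}

We call $R$ a \emph{$T$-rotation}, and put $K_Tu(x):=\E u(Rx)$ for functions $u$ of any set of variables. By (a), $K_T$ commutes with composition by elements of $O(T)$. It also commutes with rotations and substitutions of the variables outside $T$. In particular,
\[
K_SK_T=K_TK_S\qquad(S\subset T).
\]
If $G$ is a form of degree $m$, then $G(\exp(\alpha J)x)$ is a trigonometric polynomial in $\alpha$ of degree at most $m$. The linear term of its Taylor expansion cancels under $J\mapsto-J$, so Bernstein's inequality gives
\begin{equation}\label{eq:near}
\|K_TG-G\|_\infty\le\tfrac12m^2\delta^2\|G\|_\infty .
\end{equation}
Hence $K_T$ is invertible on $\R[x]_{2d}$. Its inverse $\sum_{j\ge0}(\Id-K_T)^j$ has the same commutation properties.

\begin{lemma}\label{lem:sos}
Let $S\subset T$ with $1\le|T|\le\tau$, and let $u$ be homogeneous and integrable on $\R^T$.
\begin{enumerate}
\item[(a)] If $u\ge0$ almost everywhere, then $\|x(T)\|^{2k}K_Tu\in\Sigma[x(T)]_{d+k}$.
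\item[(b)] Let $u$ be $O(T\setminus S)$-invariant. Let $v$ be a bounded homogeneous Borel function on $\R^S$, with $v(0)=0$. If $K_Tu+v\ge0$ away from the origin, then
\[
\|x(T)\|^{2k}\|x(S)\|^{2k}\,K_S(K_Tu+v)\in\Sigma[x(T)]_{d+2k},
\]
where the factor $\|x(S)\|^{2k}$ is omitted if $S=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonnegative binary form in $(r,t)$ is SOS. If it is even in each variable, averaging over sign changes writes it as $\sum_{a,b\in\{0,1\}}r^{2a}t^{2b}\sigma_{ab}(r^2,t^2)$ with each $\sigma_{ab}$ SOS. It therefore remains SOS when positive semidefinite quadratic forms are substituted for $r^2$ and $t^2$.

Write $x$ for $x(T)$. Taking $r^2=\langle x,\omega\rangle^2$ and $t^2=\|x\|^2-r^2$ shows that $\|x\|^{2k}\rho_T(\langle x,\omega\rangle/\|x\|)$ is an SOS form of degree $2k$ for every unit vector $\omega$. By Lemma \ref{lem:rot}(c), $P:=\|x\|^{2k}K_Tu$ is a form of degree $2d+2k$. The SOS cone of a given degree is closed, so (a) follows.

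For (b), write $x=(y,\xi)$ with $y=x(S)$. The form $P$ is $O(T\setminus S)$-invariant, so $P=\tilde P(y,\|\xi\|^2)$ for a polynomial $\tilde P$. If $S=\emptyset$, then $P$ is a nonnegative multiple of $\|x\|^{2d+2k}$. If $S=T$, apply (a). In the remaining cases, for a unit vector $\omega\in\R^S$ put
\[
F_\omega(r,t):=\tilde P(r\omega,t^2)+(r^2+t^2)^kr^{2d}v(\omega).
\]
This binary form is nonnegative by hypothesis. It has even degree and is even in $t$, hence also in $r$. So $F_\omega(\|y\|,\|\xi\|)$ is SOS. By Lemma \ref{lem:rot}(c) for $S$, the function in (b) equals
\[
\int\|y\|^{2k}\rho_S\big(\langle y,\omega\rangle/\|y\|\big)\,F_\omega(\|y\|,\|\xi\|)\,d\omega,
\]
which is an integral of SOS forms of degree $2d+4k$.
\end{proof}

A \emph{family} on $T$ is a nonempty set $\mathcal A\subset\R[x(T)]_{2d}$ that is stable under $A(x)\mapsto t^{2d}A(x/t)$ for all $t\ne0$. For instance, every nonempty set of forms of degree $2d$ is a family. The pointwise infimum $\inf\mathcal A$ is homogeneous, upper semicontinuous and bounded above, but it may take the value $-\infty$. Sums of families, and linear operators applied to families, are understood elementwise.

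For $S\subset T$, let $\M_S\mathcal A$ be the family of all polynomials
\[
x\longmapsto\E\,[A_R(Rx)],
\]
where $R$ is an $S$-rotation and $R\mapsto A_R\in\mathcal A$ is a Borel map with finitely many values.

\begin{lemma}\label{lem:inf}
For every family $\mathcal A$,
\[
\inf\M_S\mathcal A=K_S(\inf\mathcal A),\qquad K_S(\inf K_S^{-1}\mathcal A)\le\inf\mathcal A .
\]
\end{lemma}

\begin{proof}
Clearly $\inf\M_S\mathcal A\ge K_S(\inf\mathcal A)$. Let $A_1,A_2,\dots$ be dense in $\mathcal A$. For fixed $x$, the number $\E\min_{i\le m}A_i(Rx)$ is the value at $x$ of a member of $\M_S\mathcal A$. Monotone convergence gives the reverse inequality. For the second claim, apply $K_S$ to the inequality $\inf K_S^{-1}\mathcal A\le K_S^{-1}A$, for each $A\in\mathcal A$.
\end{proof}

We now describe the elimination. The sets $N_l:=I_l\setminus\hat I_l$ are disjoint and cover $I$. Put $\mathcal K_l:=K_{\hat I_l}K_{I_l}$. For each $l$, let $\mathcal F_l\subset\R[x(I_l)]$ be a nonempty set of forms of degree $2d$; the main case is $\mathcal F_l=\{f_l\}$. For $l=p,p-1,\dots,1$ define
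\begin{align*}
\mathcal G_l&:=\mathcal F_l+\sum_{j:\,s_j=l}\mathcal P_j,\\
\mathcal B_l&:=\{(\mathcal K_l^{-1}G)\circ O:\ G\in\mathcal G_l,\ O\in O(N_l)\},\\
\mathcal V_l&:=\{C(x(\hat I_l),\xi):\ C\in\M_{I_l}\mathcal B_l,\ \xi\in\R^{N_l}\},\\
\mathcal P_l&:=\M_{\hat I_l}\mathcal V_l .
\end{align*}
By Assumption \ref{rip}, $\mathcal G_l$ and $\mathcal B_l$ are families on $I_l$, while $\mathcal V_l$ and $\mathcal P_l$ are families on $\hat I_l$. In particular, $\mathcal P_1=\mathcal V_1$ is a set of real numbers. The next lemma reduces the existence of a certificate to the sign of these numbers.

\begin{lemma}\label{lem:cert}
Suppose that $f_l=K_{I_l}(\inf K_{I_l}^{-1}\mathcal F_l)$ for all $l$, and that $\mathcal P_1\subset[0,\infty)$. Then $\sum_lf_l\in\mathcal C_k$.
\end{lemma}

\begin{proof}
Put $v_l:=\inf\mathcal V_l$ and $\varphi_l:=K_{\hat I_l}v_l$. Fix $l$, write $K:=K_{I_l}$, and let $j$ range over the indices with $s_j=l$. On $\R^{I_l}$ define
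\[
b:=\inf\mathcal B_l,\qquad u_j:=\inf K^{-1}\mathcal V_j,\qquad g:=\inf K^{-1}\mathcal G_l .
\]
The function $b$ is $O(N_l)$-invariant. Since $K^{-1}$ commutes with $O(I_l)$, the function $u_j$ is $O(I_l\setminus\hat I_j)$-invariant, and $K^{-1}\mathcal P_j=\M_{\hat I_j}K^{-1}\mathcal V_j$. Lemma \ref{lem:inf} now gives
\begin{equation}\label{eq:g}
g=\inf K^{-1}\mathcal F_l+\sum_jK_{\hat I_j}u_j
\end{equation}
and the three inequalities
\begin{equation}\label{eq:three}
Ku_j\le v_j,\qquad K_{\hat I_l}b\le g,\qquad v_l\le Kb .
\end{equation}
The second uses $b\le\inf K_{\hat I_l}^{-1}K^{-1}\mathcal G_l$, and the third uses $Kb=\inf\M_{I_l}\mathcal B_l$.

We check by induction on $l$ that $v_l$ is bounded with $v_l(0)=0$, and that $b,g,u_j$ are integrable. All these functions are bounded above. We have $v_1=0$, because $\mathcal P_1\subset[0,\infty)$ is stable under positive scaling. Suppose the claim holds for $v_l$. Averaging over rotations preserves the mean on the unit sphere of $\R^{I_l}$. So the third inequality in \eqref{eq:three} makes $b$ integrable, the second makes $g$ integrable, and \eqref{eq:g} makes each $u_j$ integrable. Then $Ku_j$ is continuous on that sphere, and the first inequality bounds $v_j$ from below on the unit ball of $\R^{\hat I_j}$. Homogeneity gives $v_j(0)=0$.

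By \eqref{eq:g}, $Kg=f_l+\sum_jK_{\hat I_j}Ku_j$. Consequently
\[
f_l+\sum_j\varphi_j-\varphi_l
=\sum_jK_{\hat I_j}(v_j-Ku_j)+K(g-K_{\hat I_l}b)+K_{\hat I_l}(Kb-v_l).
\]
By \eqref{eq:three}, Lemma \ref{lem:sos}(a) applies to the middle term and Lemma \ref{lem:sos}(b) to all the others. So the right side lies in $\mathcal C_k$. Now sum over $l$. The functions $\varphi_l$ with $l\ge2$ cancel, and $\varphi_1=0$.
\end{proof}

We next express the members of $\mathcal P_1$ in a way that does not involve the individual summands of $f$. Let $R_1,R_1',\dots,R_p,R_p'$ be independent, where $R_l$ is an $\hat I_l$-rotation and $R_l'$ is an $I_l$-rotation. We think of them as drawn in this order.

\begin{lemma}\label{lem:unfold}
For every $c\in\mathcal P_1$ there are finitely valued random variables $\xi_l\in\R^{N_l}$, $O_l\in O(N_l)$ and $F_p\in\mathcal F_1+\dots+\mathcal F_p$ with the following properties. The vector $\xi_l$ depends only on the rotations up to $R_l$, and $O_l$ only on those up to $R_l'$. Moreover, with
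\[
F_{l-1}:=(\mathcal K_l^{-1}F_l)\circ(O_lR_l'R_l),\qquad \Xi:=\xi_1+\dots+\xi_p,
\]
one has $c=\E F_0(\Xi)$.
\end{lemma}

\begin{proof}
By definition, each member of $\mathcal P_l$ is given, at points with $x(N_l)=0$, by
\begin{equation}\label{eq:step}
x\longmapsto\E\big[(\mathcal K_l^{-1}G)\big(O_lR_l'R_l(x+\xi_l)\big)\big].
\end{equation}
Here $\xi_l$ is a finitely valued function of $R_l$, while $O_l$ and $G\in\mathcal G_l$ are finitely valued functions of $(R_l,R_l')$.

Let $W\in\R[x]_{2d}$ be a fixed polynomial that does not involve $x(N_l)$. We claim that \eqref{eq:step}, with $W$ in place of $G$, returns exactly $W$. Indeed, $\mathcal K_l^{-1}W$ is $O(N_l)$-invariant, so $O_l$ can be omitted. Averaging over $R_l'$ leaves $(K_{\hat I_l}^{-1}W)(R_lx+\xi_l)$, which does not depend on $\xi_l$. Averaging over $R_l$ then gives $W(x)$.

Now put
\[
\mathcal Q_l:=\sum_{j\le l}\mathcal F_j+\sum_{j>l,\ s_j\le l}\mathcal P_j\quad(1\le l\le p),\qquad \mathcal Q_0:=\mathcal P_1 .
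\]
Then $\mathcal Q_l=\mathcal G_l+\mathcal W_l$ and $\mathcal Q_{l-1}=\mathcal P_l+\mathcal W_l$, where the members of $\mathcal W_l$ involve only variables from $I_1\cup\dots\cup I_{l-1}$. By the claim, every member of $\mathcal Q_{l-1}$ has the form \eqref{eq:step} with $G\in\mathcal Q_l$.

Start from $Q_0:=c$ and apply this for $l=1,\dots,p$, each time to the finitely many values of $Q_{l-1}$. This produces $\xi_l$, $O_l$ and random polynomials $Q_l\in\mathcal Q_l$. Put $F_p:=Q_p$. The operator $\mathcal K_l^{-1}$ is linear and acts only on $x(I_l)$, so downward induction on $l$ gives
\[
Q_l(x)=\E\big[F_l(x+\xi_{l+1}+\dots+\xi_p)\,\big|\,R_1,\dots,R_l'\big],\qquad x\in\R^{I_1\cup\dots\cup I_l}.
\]
The case $l=0$ is the assertion.
\end{proof}

\begin{lemma}\label{lem:count}
Let $F\in\sum_l\R[x(I_l)]$ be a form with $\|x\|^{2d}\le F\le\kappa\|x\|^{2d}$. Then $p^{d-1}\le\Delta^{d-1}\kappa$.
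\end{lemma}

\begin{proof}
Build a set $A\subset I$ greedily. Among the indices not yet discarded, pick $i\in N_l$ with $l$ maximal, add $i$ to $A$, and discard all of $I_l$. The $|A|$ blocks used cover $I$, so $p\le\Delta|A|$.

No block contains two elements of $A$. Indeed, suppose that $i\in N_l$ and a later pick $i'$ both lie in $I_j$, with $j$ minimal. Since $i'\notin I_l$, we have $j>l$. Then $i,i'\in\hat I_j\subset I_{s_j}$, contradicting minimality.

Therefore $|A|^d\le F(\sum_{i\in A}\mathbf e_i)=\sum_{i\in A}F(\mathbf e_i)\le\kappa|A|$, where the $\mathbf e_i$ are the coordinate vectors.
\end{proof}

The last lemma is the main estimate.

\begin{lemma}\label{lem:pos}
Suppose that $\|x\|^{2d}\le F\le\kappa\|x\|^{2d}$ for all $F\in\mathcal F_1+\dots+\mathcal F_p$. If $d\ge2$ and $k\ge10\,\tau d\sqrt{\Delta\kappa}$, then $\mathcal P_1\subset[0,\infty)$. If $d=1$, the same holds with $p$ in place of $\Delta$.
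\end{lemma}

\begin{proof}
If $d=1$, read $p$ for $\Delta$ throughout. The hypothesis and Lemma \ref{lem:count} give
\begin{equation}\label{eq:small}
d^2\delta^2\Delta\kappa\le\tfrac1{20},\qquad p\le\Delta\kappa .
\end{equation}
Let $c\in\mathcal P_1$, and use the notation of Lemma \ref{lem:unfold}. By \eqref{eq:near} and \eqref{eq:small}, for every $l$,
\[
\|\mathcal K_l^{-1}F_l\|_\infty\le(1-2d^2\delta^2)^{-2p}\kappa\le(1-4pd^2\delta^2)^{-1}\kappa\le\tfrac54\kappa .
\]

\noindent(I) \emph{The loss at one block.}
The mean of a $T$-rotation commutes with $O(T)$, so on $\R^T$ it is a scalar. This scalar lies in $[1-\delta^2/2,1]$. Hence $L_l:=\E[R_l'R_l]$ is diagonal, with entries in $[1-\delta^2,1]$ on $I_l$ and entries $1$ elsewhere.

For a fixed form $G$ of degree $2d$, expand $\mathcal K_lG(x)=\E G(R_l'R_lx)$ around the mean $L_lx$. The variance of $R_l'R_lx$ is $\|x\|^2-\|L_lx\|^2\le2\delta^2\|x(I_l)\|^2$. So \eqref{eq:banach} gives
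\begin{equation}\label{eq:loss}
|\mathcal K_lG(x)-G(L_lx)|\le4d^2\delta^2\|G\|_\infty\|x\|^{2d-2}\|x(I_l)\|^2 .
\end{equation}
Define
\[
X_0:=\Xi,\qquad X_l:=L_l^{-1}O_lR_l'R_lX_{l-1},\qquad X:=X_p,\qquad m_l:=\|X_l(I_l)\|^2 .
\]
Then $\|X_l\|\le\|X\|$ and $F_{l-1}(X_{l-1})=(\mathcal K_l^{-1}F_l)(L_lX_l)$. For each outcome, apply \eqref{eq:loss} with $G=\mathcal K_l^{-1}F_l$ and $x=X_l$, and sum over $l$. Since $F_p(X)\ge\|X\|^{2d}$, we obtain
\begin{equation}\label{eq:c}
c\ge\E\|X\|^{2d}-5d^2\delta^2\kappa Z\ge\E\|X\|^{2d}-\frac Z{4\Delta},
\quad\text{where } Z:=\E\Big[\|X\|^{2d-2}\sum_lm_l\Big].
\end{equation}
All these random variables are bounded. It remains to prove $Z\le4\Delta\,\E\|X\|^{2d}$. For $d=1$ this is clear, so let $d\ge2$.

\medskip
\noindent(II) \emph{Mass leaving earlier blocks.}
The vector $X$ is built from $x=0$ in $p$ rounds. Round $l$ consists of five moves: apply $R_l$, add $\xi_l$, apply $R_l'$, apply $O_l$, apply $L_l^{-1}$. No move decreases $\|x\|$. Within round $l$, no move decreases $\|x(I_l)\|^2$, and its value at the end of the round is $m_l$. During round $l$ we follow the quantity
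\[
D:=\sum_{j<l}\big(m_j-\|x(I_j)\|^2\big)\le p\|x\|^2 .
\]
It starts at $0$. It does not change between rounds, because the new term is zero when it is added. Adding $\xi_l$ and applying $O_l$ do not change $D$, since $N_l$ is disjoint from the earlier blocks. Applying $L_l^{-1}$ cannot increase $D$.

Consider one of the remaining $2p$ moves. It applies a $T$-rotation $\exp(\alpha J)$, with $T\subset I_l$, which is independent of the current state. Let $\zeta$ be the resulting increment of $D$, and put $\varrho:=\|x(T)\|^2\le m_l$. The quadratic form $\sum_{j<l}\|x(I_j)\|^2$ is diagonal with coefficients in $[0,\Delta]$. Thus, as a function of $\alpha$, the increment $\zeta$ is a trigonometric polynomial of degree at most $2$. It vanishes at $0$, and its range has length at most $\Delta\varrho$. Bernstein's inequality bounds its first derivative by $\Delta\varrho$ and its second by $2\Delta\varrho$. By the symmetry $J\mapsto-J$, conditionally on the current state,
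\[
|\E\zeta|\le\Delta\varrho\,\delta^2,\qquad \E\zeta^2\le\Delta^2\varrho^2\delta^2 .
\]
Write $t_+:=\max(t,0)$ and apply Taylor's formula to $t\mapsto t_+^d$. Both $D$ and $D+\zeta$ are at most $p\|x\|^2$, and so is $\Delta\varrho$. Hence, still conditionally,
\[
\E(D+\zeta)_+^d-D_+^d\le\Big(d+\frac{d(d-1)}2\Big)(p\|x\|^2)^{d-1}\Delta\varrho\,\delta^2
\le d^2\delta^2\Delta\,p^{d-1}\|x\|^{2d-2}\varrho .
\]
Let $D^*$ be the final value of $D$. Summing over the $2p$ moves, and using Lemma \ref{lem:count} and \eqref{eq:small}, gives
\[
\E(D^*)_+^d\le2d^2\delta^2\Delta\,p^{d-1}Z\le\tfrac1{10}\Delta^{d-1}Z .
\]

\noindent(III) \emph{Conclusion.}
We have $\sum_lm_l=D^*+\sum_l\|X(I_l)\|^2\le D^*+\Delta\|X\|^2$. Distinguishing whether or not $D^*\le\Delta\|X\|^2$ gives
\[
D^*\|X\|^{2d-2}\le\Delta\|X\|^{2d}+\Delta^{1-d}(D^*)_+^d .
\]
Therefore $Z\le2\Delta\,\E\|X\|^{2d}+Z/10$, and \eqref{eq:c} yields $c\ge0$.
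\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
Scale $f$ so that its minimum on the unit sphere is $1$, and take $\mathcal F_l:=\{f_l\}$. The bound on $k$ implies $4d^2\delta^2\le1$. Lemma \ref{lem:pos} with $\kappa=\kappa(f)$ gives $\mathcal P_1\subset[0,\infty)$, and Lemma \ref{lem:cert} gives $f\in\mathcal C_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\begin{proof}
(I) \emph{The condition number.}
On the unit sphere, the $2N$ terms $\pi$ add up to at most $\varepsilon(2N)^d\le1$, and to at least $\varepsilon$ by convexity. By \eqref{eq:gadget}, the minimum of $f$ is therefore $\varepsilon$, attained at $t=1$. Its maximum is at least $1$, since $Y_1$ takes the value $1$ on the unit circle of the $(t,y_1)$-plane.

For an upper bound, let $i$ range over the $rN$ indices of all copies. The expression \eqref{eq:gadget} is at most $2(Y_i^2+a_i^2+b_i^2)$, and $\sum_i(a_i^2+b_i^2)\le1$. Moreover $Y_i^2\le1$ and $Y_i^2\le d^2y_i^2(t^2+y_i^2)^{d-1}$. Omit one index for which $y_i^2$ is largest, and let $\varrho$ be the sum of the remaining $y_i^2$. Each remaining index has $t^2+y_i^2\le1-\varrho$. Hence
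\[
\sum_iY_i^2\le1+d^2\varrho(1-\varrho)^{d-1}\le1+d .
\]
So $f\le2\min(rN,d+1)+3$ on the sphere, and
\begin{equation}\label{eq:kappa}
1/\varepsilon\le\kappa(f)\le7\min(rN,d)/\varepsilon .
\end{equation}

\noindent(II) \emph{A certificate approximates a nonsmooth function.}
Assume \eqref{eq:mml} and put $h_l:=\sigma_l/H_l^k$. Since $0\le\sigma_l\le fH_l^k$, each $h_l$ is homogeneous. Separating variables in $\sum_l(h_l-f_l)=0$ gives
\[
h_{2j}=f_{2j}+\varphi_j(t,y),\qquad h_{2j-1}=f_{2j-1}-\varphi_j(t,y)+c_jt^{2d},\qquad\sum_jc_j=0 .
\]
Choose $j$ with $c_j\le0$ and write $\varphi:=\varphi_j$. Then
\begin{equation}\label{eq:sandwich}
-f_{2j}(t,y,z)\le\varphi(t,y)\le f_{2j-1}(t,y,w).
\end{equation}
Setting $z=0$ in $h_{2j}$ shows that $\varphi$ is a form of degree $2d+4k$ divided by $(t^2+\|y\|^2)^{2k}$. Parametrize the sphere $t^2+\|y\|^2=1$ by $\phi\in\R^r$, with $t=\prod_i\cos\phi_i$ and $y_i=\sin\phi_i\prod_{i'<i}\cos\phi_{i'}$. Then $\varphi$ becomes a trigonometric polynomial $\Phi(\phi)$ of degree at most $2d+4k$ in each variable.

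Taking $w=z=0$ in \eqref{eq:sandwich} gives $|\Phi|\le r+1$. For $t>0$ we may instead choose $w,z$ so that $a_i=(-Y_i)_+$ and $b_i=(Y_i)_+$. Then \eqref{eq:sandwich} reads
\[
-\pi(t,y,z)\le\varphi-\sum_i(Y_i)_+^2\le\pi(t,y,w).
\]
Both values of $\pi$ are at most $\varepsilon/N$ on a neighbourhood of $\phi=0$ that does not depend on $\varepsilon$. Also $Y_i=d\phi_i+O(\|\phi\|^2)$. Hence there is a constant $C$, depending only on $d,r,N$, such that
\begin{equation}\label{eq:approx}
\Big|\Phi(\phi)-d^2\sum_{i=1}^r(\phi_i)_+^2\Big|\le\frac\varepsilon N+C\|\phi\|^3\qquad\text{for all }\phi\in\R^r .
\end{equation}

\noindent(III) \emph{Such an approximation needs high degree.}
The function $s_+^2$ is not smooth, so its distributional Fourier transform is not supported in $[-1,1]$. Hence there is a real Schwartz function $\psi$ with
\[
\int e^{\sqrt{-1}\,\nu s}\psi(s)\,ds=0\quad(|\nu|\le1),\qquad \gamma:=\int s_+^2\psi(s)\,ds>0 .
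\]
Since $\int\psi=0$, we may scale $\psi$ so that its positive and negative parts $\psi^\pm$ are probability densities. Then $\gamma$ is an absolute constant. Put $\Psi(s):=\prod_i\psi^+(s_i)-\prod_i\psi^-(s_i)$ for $s\in\R^r$. The Fourier transform of $\Psi$ vanishes on $[-1,1]^r$, and $\int|\Psi|\le2$.

Let $m:=\frac d2\sqrt{\gamma rN/\varepsilon}$. If $2d+4k\le m$, then \eqref{eq:approx} gives
\[
0=\int\Phi(s/m)\Psi(s)\,ds\ge\frac{d^2r\gamma}{m^2}-\frac{2\varepsilon}N-O(m^{-3})=\frac{2\varepsilon}N-O(\varepsilon^{3/2}),
\]
which is impossible for small $\varepsilon$. So $k\ge m/8$ for small $\varepsilon$. By \eqref{eq:kappa}, $m^2\ge\frac\gamma{28}\,d\max(d,rN)\,\kappa(f)$. Since $\tau\Delta\le6rN$, the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rational}}\label{sec:rational}

\begin{proof}
If $d=1$, read $p$ for $\Delta$. We have $\sum_l\|x(I_l)\|^{2d}\le\Delta\|x\|^{2d}$, so $\varepsilon\le\Delta M$, and hence $4e^2\delta^2\le1$. On the unit sphere of $\R^{I_l}$, the function $f_l$ agrees with a form of degree $2e$. By \eqref{eq:near}, $f_l=K_{I_l}u$ for a homogeneous function $u$ that agrees on this sphere with a form of degree $2e$ and satisfies $|u|\le2M$ there.

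We write $u$ as an infimum of forms, using Taylor majorants similar to those in \cite{dKL}. Let $x=\omega\cos\phi+\omega'\sin\phi$ with $\omega,\omega'$ orthonormal and $|\phi|\le\pi/2$. By Bernstein's inequality, the first two derivatives of $u(x)$ in $\phi$ are bounded by $4eM$ and $8e^2M$. Let $\nabla u(\omega)$ be the gradient along the sphere. Since $|\phi-\sin\phi\cos\phi|\le\phi^2\le\frac{\pi^2}4\sin^2\phi$,
\[
u(x)\le u(\omega)+\langle\nabla u(\omega),\omega'\rangle\sin\phi\cos\phi+20e^2M\sin^2\phi .
\]
Thus $u=\inf_\omega Q_\omega$, where for $x\in\R^{I_l}$
\[
Q_\omega(x):=\|x\|^{2d-2}\Big(u(\omega)\|x\|^2+\langle x,\omega\rangle\langle x,\nabla u(\omega)\rangle+20e^2M\big(\|x\|^2-\langle x,\omega\rangle^2\big)\Big).
\]
These are forms of degree $2d$ with $\|Q_\omega\|_\infty\le24e^2M$.

Put $\mathcal F_l:=\{K_{I_l}Q_\omega:\|\omega\|=1\}$. Then $f_l=K_{I_l}(\inf K_{I_l}^{-1}\mathcal F_l)$, and every member of $\mathcal F_l$ is at least $f_l$. So every $F\in\sum_l\mathcal F_l$ satisfies $\varepsilon\|x\|^{2d}\le F\le24e^2M\Delta\|x\|^{2d}$. Divide by $\varepsilon$, and apply Lemma \ref{lem:pos} with $\kappa=24e^2M\Delta/\varepsilon$, followed by Lemma \ref{lem:cert}.
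\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}\label{sec:local}

\begin{proof}
Write $\|x\|_{2d}^{2d}:=\sum_ix_i^{2d}$ and $\kappa':=\kappa'(f)$, and scale $f$ so that $\|x\|_{2d}^{2d}\le f\le\kappa'\|x\|_{2d}^{2d}$. Take $\mathcal F_l:=\{f_l\}$. By Lemma \ref{lem:cert}, it suffices to show that every $c=\E F_0(\Xi)$ as in Lemma \ref{lem:unfold} is nonnegative. Below, $C_1,C_2,C_3$ depend only on $\tau,d,\Delta$. Absolute values and inequalities of arrays are entrywise.

Write $f(x)=\langle A,x^{\otimes2d}\rangle$ with $A$ symmetric. An entry of $A$ vanishes unless all its indices lie in one block. Restricting $f$ to that block shows that the entry is at most $C_1\kappa'$ in absolute value. Hence
\begin{equation}\label{eq:abs}
\langle|A|,b^{\otimes2d}\rangle\le C_2\kappa'\|b\|_{2d}^{2d}\qquad(b\ge0).
\end{equation}
Let $U_l$ be the indicator matrix of $I_l\times I_l$. Let $B_l$ be the identity matrix with its $N_l\times N_l$ block filled with ones, so that $|O_l|\le B_l$. Put $\beta:=(12\tau^4\Delta)^{-1}$.

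For a $T$-rotation $R$, we have $R^{\otimes2d}=\exp(\alpha\tilde J)$, where $\tilde J$ is antisymmetric, has norm at most $2d$, and has a symmetric law. So $\E R^{\otimes 2d}-\Id$ has operator norm at most $2d^2\delta^2$. Define $\Psi_l$ by $\Id+\Psi_l:=(\E(R_l'R_l)^{\otimes2d})^{-1}$. Its entries are $O(d^2\delta^2)$, and they vanish wherever those of $(\Id+\beta U_l)^{\otimes2d}-\Id$ do. Thus
\[
|\Psi_l|\le\eta\,\big[(\Id+\beta U_l)^{\otimes2d}-\Id\big],\qquad\eta:=C_3\delta^2 .
\]
We take $C$ so large that $4d^2\delta^2\le1$, $\eta\le1$ and $4^{d-1}\delta^2\le\beta^{2d}$. The entries of $R-\Id$ are bounded by $\min(2,\alpha)$, so they then have $L^{2d}$-norm at most $\beta$.

By the definition of $F_0$,
\[
F_0(\Xi)=\langle A,\Gamma_p\cdots\Gamma_1\Xi^{\otimes2d}\rangle,\qquad\Gamma_l:=(\Id+\Psi_l)(O_lR_l'R_l)^{\otimes2d}.
\]
The terms that contain no $\Psi_l$ add up to $f(X')$, where $X':=O_pR_p'R_p\cdots O_1R_1'R_1\Xi$. In the other terms, write each $R_l$ and $R_l'$ as $\Id+(R-\Id)$, and expand in coordinates. Each resulting term is a constant times a product of $2d$ random factors, one for each tensor slot. Such a factor is a product of one coordinate $\Xi_i$, some entries of the matrices $O_l$, and entries of, say, $m$ distinct matrices $R-\Id$.

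If $i\in N_l$, no operation preceding $R_l'$ affects the index $i$. So these $m$ rotations are drawn after $\Xi_i$ is chosen, and they are independent of it and of each other. The factor therefore has $L^{2d}$-norm at most $\beta^ma_i$, where $a_i:=(\E\,\Xi_i^{2d})^{1/2d}$. Apply H\"older's inequality to each term and sum the terms again. This gives
\begin{equation}\label{eq:major}
|c-\E f(X')|\le\eta\,\langle|A|,(\Lambda a)^{\otimes2d}\rangle,
\end{equation}
where $\Lambda:=\Lambda_p\cdots\Lambda_1$ and $\Lambda_l:=(\Id+\beta U_l)B_l(\Id+\beta U_l)^2$. Put $B:=B_p\cdots B_1$ and $O:=O_p\cdots O_1$. The same expansion with a single slot shows that the $i$-th coordinate of $X'-O\Xi$ has $L^{2d}$-norm at most $((\Lambda-B)a)_i$.

With $U:=\sum_lU_l$, we have $0\le\Lambda-B\le\sum_{m\ge1}B(3\beta UB)^m$. The row and column sums of $B$ are at most $\tau$, and those of $U$ are at most $\tau\Delta$. These numbers bound the operator norms for $\|\cdot\|_{2d}$. So $\Lambda-B$ has norm at most $1/(2\tau)$, and $\Lambda$ has norm at most $2\tau$.

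The matrix $O$ is orthogonal on each $\R^{N_l}$, so $\|O\Xi\|_{2d}\ge\|\Xi\|_{2d}/\tau$. Minkowski's inequality gives $\E f(X')\ge\E\|X'\|_{2d}^{2d}\ge(2\tau)^{-2d}\|a\|_{2d}^{2d}$. Together with \eqref{eq:abs} and \eqref{eq:major}, this yields
\[
c\ge\big((2\tau)^{-2d}-C_2C_3(2\tau)^{2d}\kappa'\delta^2\big)\|a\|_{2d}^{2d}.
\]
Since $\kappa'\delta^2\le5\tau^2/C^2$, the right side is nonnegative for $C$ large enough.
\end{proof}

\subsection{Proof of Corollary \ref{cor:pv}}\label{sec:pv}

\begin{proof}
We follow the homogenization argument of \cite{MML}. Add one new variable to every block, which preserves Assumption \ref{rip}. The new pattern has block size $\tau+1$ and overlap $p$. On the unit sphere, the degree-$2d$ homogenization of $f+\varepsilon\sum_l\theta_l^d$ lies between $\varepsilon p^{1-d}$ and $M+p\varepsilon$. Apply Theorem \ref{thm:main} and set the new variable equal to $1$.

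For the last claim, take $r=N=1$ in Example \ref{ex}, and let $g$ be the polynomial \eqref{eq:gadget} at $t=1$. Suppose that $g+\frac\varepsilon2(\theta_1^d+\theta_2^d)$ has a certificate with exponent $k$. Homogenize it, and add the SOS form $\pi(t,y,w)-\frac\varepsilon2(t^2+y^2+w^2)^d$ together with its analogue in $z$. This gives a representation \eqref{eq:mml} of the form in Example \ref{ex}. By Theorem \ref{thm:lower}, $k\ge c\,d\,\varepsilon^{-1/2}$ for small $\varepsilon$.
\end{proof}

\section{Conclusion}

For fixed degree and block size, the exponent in the sparse Reznick Positivstellensatz is $O(\sqrt{\Delta\kappa})$. This order is attained for large $\kappa$, already by quartic forms with blocks of three variables. The certificate can be found with semidefinite matrices of size at most $\binom{\tau+d+2k}{\tau}$, however the blocks are attached to each other.

We have not determined the optimal joint dependence on all four parameters: our upper and lower bounds differ by a factor of order $\sqrt{\tau\min(d,\tau\Delta)}$. Nor have we bounded the exponent in the constrained certificate of \cite{MML}.

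\end{document}
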